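\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tH}{\widetilde H}

\begin{document}

\title{A Complete Stability Condition for Complementarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Georgi proposed that the charges of heavy stable particles can rule out a continuous connection between a Higgs phase and the confining phase. He left open whether a test of this kind could also establish one. We give a condition that does both. When a simply connected gauge group $G$ breaks to $H$ and leaves no light particles, the phases are complementary exactly when $G/H$ supports neither stable strings nor stable monopoles. We prove this on the lattice, with the massive fields frozen, for every smooth action in which the unbroken group confines, and we construct such an action for every $H$. Georgi's test measures the order of one element of $\pi_1(G/H)$. For the Wilson action with finite masses we prove, without assuming confinement, that his three $SU(5)$ counterexamples are not complementary, and that they have coexisting phases at imaginary chemical potential down to arbitrarily low temperature. In the same setting we show that an $SU(6)$ model with connected $H$ passes his test and still is not complementary.
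\end{abstract}

\section{Introduction}

The work of Osterwalder and Seiler~\cite{OS}, Fradkin and Shenker~\cite{FS}, and Banks and Rabinovici~\cite{BR} showed that the Higgs and confining regimes of a gauge theory can belong to one phase. The theorem behind this complementarity assumes that the gauge group is broken completely. Many models instead leave a non-Abelian subgroup unbroken, which confines at a lower scale. For these, Georgi~\cite{Georgi} suggested comparing the smallest positive value of a conserved charge in the two regimes. If the values differ, so do the stable sectors, and there should be a transition. He found three $SU(5)$ models that fail this test, and noted that he could conclude nothing about models that pass it. The aim of this note is to supply what is missing.

A small example shows where to look. Let a scalar $6$ break $SU(3)$ to $SO(3)$, with a cubic term in the potential so that there is no global $U(1)$. The unbroken group is connected, all Wilson lines can be screened, and there are no charges to compare. But the Higgs regime contains a $\Z_2$ magnetic monopole. This stable particle cannot be found by counting bound states of the elementary fields, and we will see that it spoils complementarity.

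Several ingredients are known. An unbroken discrete gauge group can distinguish a Higgs phase~\cite{FS,PK}, and its charges can carry fractional global quantum numbers~\cite{SET}. Confining $SO(3)$ Yang--Mills theory is expected to leave a magnetic $\Z_2$ gauge field at long distances~\cite{AST}, and its lattice flux sectors have been studied in detail~\cite{dFJ}. The closest statement to our criterion is that of Tachikawa and Yonekura~\cite{TY}. They argued that gauging a connected, simply connected group does not change a gapped phase, and explained why other groups should. Their argument takes complementarity as an input.\footnote{Other obstructions have been found in theories with a magnetic symmetry~\cite{Verresen} or with fermions~\cite{DH}, and proposed in theories with Goldstone bosons~\cite{Cherman}. Those settings lie outside ours. For recent rigorous results on Abelian models see~\cite{Forsstrom}.} What we add is a proof of both directions for arbitrary scalar representations, a lattice action for which the required confinement can be verified, and results for the Wilson action that need no control of the unbroken group.

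We work in four dimensions with no vacuum angle. The gauge group $G$ is compact, connected and simply connected. The scalars $\xi$ lie in a unitary representation $V$ of $G\times F$, where $F$ is a compact global symmetry. The minima of the potential form a single gauge orbit $\M=G\xi_0=G/H$, so there are no Goldstone bosons. The identity component $H_0$ is semisimple or trivial, so there are no photons. Let $\psi:\tH\to H_0$ be the universal cover. The exact homotopy sequence gives two finite groups,
\begin{equation}
\Gamma=H/H_0=\pi_1(G/H),\qquad K=\ker\psi=\pi_2(G/H),
\end{equation}
which label strings and monopoles respectively.

A lattice theory has link variables $U_{xy}\in G$ and site variables $\xi_x$, which we restrict to a large ball in $V$. Its weight is a product of nonnegative factors of finite range, invariant under gauge transformations and under $F$. Constraints are allowed. The factors repeat with a fixed period, and the side $L$ of the torus is a large even multiple of that period.

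A \emph{twist} is a way of assembling the torus from overlapping boxes, identifying the fields on each overlap by an element of $F$ combined with a fixed gauge transformation. For a pure gauge theory we use automorphisms of the group in place of $F$. Imaginary chemical potentials and 't~Hooft fluxes~\cite{tHooft} are examples.

We call a theory \emph{featureless} if there are constants $C,m>0$ such that, on every $L^4$ torus and with every twist,
\begin{align}
|\langle AB\rangle-\langle A\rangle\langle B\rangle|&\le C\,n_An_B\,e^{-m\,d(A,B)},\label{cluster}\\
|\langle A\rangle_{\rm twisted}-\langle A\rangle_{\rm untwisted}|&\le C\,n_A\,e^{-mL}.\label{blind}
\end{align}
Here $A$ and $B$ are functions bounded by $1$, whose supports contain $n_A$ and $n_B$ sites and lie a distance $d(A,B)$ apart. In (\ref{blind}), $A$ is supported in a box of side at most $L/2$. These conditions are the Euclidean form of a unique gapped vacuum that does not notice boundary conditions.

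As in~\cite{FS}, the confining phase is represented by the strong coupling point, where all variables are independent. A theory is \emph{complementary} to it if the two are joined by a continuous family of theories that are featureless with common constants $C,m$.

The Higgs phase is represented, again as in~\cite{FS}, by freezing the massive fields:
\begin{equation}
\xi_x=g_x\xi_0,\qquad U_{xy}=g_xh_{xy}g_y^{-1},\qquad h_{xy}\in H,
\label{frozen}
\end{equation}
with independent Haar distributed $g_x\in G$. The weight of $h$ must express that the fields are smooth at the cutoff and that the unbroken group confines. Take a weight for the pure $\tH$ gauge theory that is invariant under automorphisms. We call it \emph{smooth} if it vanishes unless every plaquette is within $\epsilon$ of $1$, where $\epsilon$ is below a small constant depending on $H$. We call it \emph{confining} if
\begin{itemize}
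\item[(C1)] it is joined to the constant weight by a uniformly featureless family of automorphism invariant weights, and
\item[(C2)] the ratios of its twisted to its untwisted partition functions lie between two fixed positive constants.
\end{itemize}
The second condition is a version of 't~Hooft's criterion that magnetic flux is light. Inside any box, a smooth $H$ field lifts to a smooth $\tH$ field, uniquely up to gauge transformations and automorphisms (section~\ref{sec:six}). We require $h$ to be smooth and evaluate each local factor on this lift. We call the result the \emph{Higgs model}.

\begin{theorem}\label{main}
Smooth confining weights exist for every $\tH$ and every $\epsilon>0$. For any such weight, the Higgs model is complementary to the confining phase if and only if
\begin{equation}
\pi_1(G/H)=\pi_2(G/H)=0 .
\label{criterion}
\end{equation}
When (\ref{criterion}) holds, the path preserves $F$. When it fails, there is no path even if $F$ is broken along the way.
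\end{theorem}

We prove sufficiency in section~\ref{sec:ten} and necessity in section~\ref{sec:six}, each time starting from an example. The weights are constructed in appendix~\ref{app:action}. Sections~\ref{sec:fifteen} and~\ref{sec:su6} treat the Wilson action with finite masses. The potentials are collected in appendix~\ref{app:pot}.

\section{SU(5) with a scalar 10}\label{sec:ten}

We begin with a model that passes the test of~\cite{Georgi}. An antisymmetric tensor with VEV $\xi_0=v\,e_4\wedge e_5$ leaves exactly $H=SU(3)\times SU(2)$ unbroken. This group is connected and simply connected, so $H=\tH$. Nothing else about the model enters the following argument, which therefore proves sufficiency in Theorem~\ref{main}. The route follows the edges of the phase diagram, as in~\cite{FS}.

First we check the global symmetry. For $f\in F$ there is a $t\in G$ with $f\xi_0=t^{-1}\xi_0$. Since $f$ commutes with $G$, this $t$ normalizes $H$. In the variables (\ref{frozen}), $f$ acts by $g_x\to g_xt^{-1}$ and $h\to tht^{-1}$. Any gauge and automorphism invariant weight for $h$ thus defines an $F$ invariant theory of $U$ and $\xi$. A twist of that theory becomes a twist of the pure $H$ theory.

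Now use (C1) to deform the weight of $h$ to a constant. Averaging an observable over the independent $g_x$ gives a function of $h$ with the same support and the same bound. For observables that share no site, the averaging does not change the covariance. So (\ref{cluster}) and (\ref{blind}) hold uniformly on this part of the path.

At its end, each $U_{xy}$ is uniformly distributed subject to $U_{xy}\xi_y=\xi_x$. This is the limit $\kappa\to\infty$ of the weight
\begin{equation}
\prod_{\langle xy\rangle}\exp\left(-\kappa\,|\xi_x-U_{xy}\xi_y|^2\right),\qquad \xi_x\in\M .
\end{equation}
Lower $\kappa$ to zero. Because $\M$ is one orbit, the integral of each factor over $U_{xy}$ does not depend on $\xi_x$ or $\xi_y$. For every $\kappa$, the scalars are therefore independent, and the links are independent once the scalars are given. Observables that share no site are uncorrelated, and twists have no local effect. At $\kappa=0$ we can change the distribution of each $\xi_x$ to any invariant one. We have reached the strong coupling point.\hfill$\square$

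The result also covers the model that motivated~\cite{Georgi}, in which three fundamentals break $SU(N+3)$ to $SU(N)$. Its complementarity, which was expected there, holds with the global $SU(3)\times U(1)$ intact.

\section{SU(3) with a scalar 6}\label{sec:six}

A symmetric tensor with VEV $\xi_0=v\mathbf 1$ leaves $H=SO(3)$ unbroken, so $\Gamma=1$ and $K=\Z_2$. In a smooth field the $\Z_2$ magnetic flux through a plane of the torus is the same for all parallel planes, because a change would require a monopole. If $SO(3)$ confines, both values of the flux occur. Distant planes are then correlated, in violation of (\ref{cluster}).

We now carry out this argument for general $H$, which proves necessity in Theorem~\ref{main}. For $SO(3)$ the decomposition we use is the familiar sum over twisted $SU(2)$ sectors~\cite{dFJ}.

Choose a representative $r(a)\in H$ for each $a\in\Gamma$, with $r(1)=1$, and write
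\begin{equation}
h_\ell=\psi(u_\ell)\,r(a_\ell),\qquad u_\ell\in\tH,
\end{equation}
on positively oriented links. Haar measure for $h$ comes from Haar measure for $u$ and the uniform measure for $a$. Smoothness makes $a$ a flat $\Gamma$ connection.

Conjugation by $r(a)$ lifts to an automorphism of $\tH$. Moving the $r$'s to the right in a plaquette product therefore gives $h_p=\psi(u^a_p\,t_p)$. Here $u^a_p$ is the product of the $u$'s with automorphisms inserted, and $t_p$ is any lift of the product of the $r$'s. For smooth $h$, exactly one of the $|K|$ lifts puts $u^a_pt_p$ near $1$. Splitting the integral accordingly, we obtain
\begin{equation}
Z_{\rm Higgs}={\rm const}\times\sum_{a,t}Z[a,t].
\end{equation}

Inside a box, $a$ can be gauged to $1$, and $t$ then takes values in $K$. The six plaquettes of a cube, suitably conjugated and oriented, multiply to $1$. Since each $u_pt_p$ is near $1$ and $K$ is finite and central, $Z[a,t]$ vanishes unless $t$ is closed on every cube. Call such a $t$ \emph{allowed}. Inside the box an allowed $t$ is a coboundary and can be absorbed into $u$. This gives the lift used in the introduction. Two ways of obtaining it differ by a gauge transformation and by conjugation with a constant element of $H$. Consequently each allowed $Z[a,t]$ is a twisted partition function of the pure $\tH$ theory. By (C2), all of them are equal up to bounded factors.

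It remains to count terms. Each commuting quadruple of holonomies in $\Gamma$ comes from exactly $|\Gamma|^{L^4-1}$ flat connections. For given $a$, the allowed $t$, if there are any, form a coset of the group of $K$-valued 2-cocycles twisted by $a$. The order of that group is
\begin{equation}
|K|^{3L^4}\,\frac{|\mathcal H^0|\,|\mathcal H^2|}{|\mathcal H^1|},
\end{equation}
where $\mathcal H^j$ are the twisted cohomology groups of the four-torus. Their orders lie between $1$ and $|K|^6$. So every quadruple that has an allowed $t$ occurs with probability bounded below independently of $L$.

Suppose $\Gamma\ne1$ and pick $a_0\ne1$. The quadruples $(1,1,1,1)$ and $(a_0,1,1,1)$ both have an allowed $t$: for the second, put $a_0$ on the links crossing one hyperplane and take $t=1$. Let $A$ be the indicator that the $\Gamma$ holonomy around a given line in the first direction is trivial.

Suppose instead that $\Gamma=1$ and $K\neq1$. Then $t$ is an ordinary cocycle, and every cohomology class contains the same number of cocycles. The flux $\prod_pt_p$ through a given plane depends only on the links $h_\ell$ in that plane. It takes each value in $K$ with probability bounded below. Let $A$ be the indicator that this flux is trivial.

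In both cases $\langle A\rangle$ stays away from $0$ and $1$. Let $B$ be the translate of $A$ by $L/2$ in a transverse direction. Then $B=A$ in every smooth configuration, so their covariance is $\langle A\rangle(1-\langle A\rangle)$. This contradicts (\ref{cluster}). We used only the untwisted Higgs model, so the conclusion does not depend on $F$.\hfill$\square$

\section{SU(5) with a scalar 15}\label{sec:fifteen}

For a symmetric tensor with VEV $\xi_0=v\,e_5\otimes e_5$, the smallest charges found in~\cite{Georgi} are $8$ in the confining phase and $4$ in the Higgs phase. The unbroken group consists of the matrices $\diag(g,\pm1)$ with $g\in U(4)$ and $\det g=\pm1$. It has two components, and these account for the factor of two.

To see this in general, let $G$ act faithfully on $V$, and let $Q\neq0$ generate a $U(1)$ in $F$. Normalize $Q$ so that $2\pi$ is the smallest $\theta>0$ for which $e^{i\theta Q}$ acts as an element of $G$. That element, $z=e^{2\pi iQ}$, is central.

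Since $\M$ is one orbit, there is a unique Hermitian generator $T$ of $G$ that is orthogonal to the generators of $H$ and satisfies $(Q+T)\xi_0=0$. By uniqueness, $T$ commutes with all of $H$. The unbroken charge is $Q'=Q+T$, and
\begin{equation}
h_*=e^{2\pi iQ'}=z\,e^{2\pi iT}
\end{equation}
is a central element of $H$. Let $\gamma$ be its class in $\Gamma$, and let $n$ be the order of $\gamma$.

\begin{theorem}\label{index}
The charges of the $G$ singlets built from the fields are exactly the integers. The charges of the $H_0$ singlets in the Higgs phase are exactly the multiples of $1/n$. Any $H_0$ singlet of nonintegral charge transforms nontrivially under $\Gamma$.
\end{theorem}

\begin{proof}
Every irreducible representation of a compact group occurs in a tensor product of copies of a faithful representation and its conjugate. Apply this to the group generated on $V$ by $G$ and $e^{i\theta Q}$. Its irreducible representations that are trivial on $G$ are the characters of $\theta\in\mathbb R/2\pi\Z$. This gives the first claim.

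Now apply it to the stabilizer of $\xi_0$ in that group, which is generated by $H$ and $e^{i\theta Q'}$. The massive vectors and uneaten scalars together contain $V$, so they form a faithful representation. The stabilizer is $H\times\mathbb R$ with $\theta=2\pi$ identified with $h_*$. Its irreducible representations that are trivial on $H_0$ are therefore pairs $(\sigma,q)$, where $\sigma$ is an irreducible representation of $\Gamma$ and $\sigma(\gamma)=e^{2\pi iq}$. The values of $\sigma(\gamma)$ are the $n$th roots of unity, all of which occur in the regular representation. The other two claims follow.
\end{proof}

The three counterexamples of~\cite{Georgi} have a $15$, three $10$s with VEV $v\epsilon^{ajk}$, and four $\overline{10}$s with VEV $v\epsilon^{ajk\ell}$. Each has $Q=1/5$. In each, an element of $H$ acts as a number $\lambda$ on the directions occupied by the VEV, and $\lambda$ labels its component. We have $\lambda^2=1$ in the first two models and $\lambda^3=1$ in the third. With $\omega=e^{2\pi i/5}$ we find
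\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
\xi&\Gamma&z&T&\lambda(h_*)&n\\ \hline
15&\Z_2&\omega^3&\frac1{40}\diag(1,1,1,1,-4)&-1&2\\
3\times10&\Z_2&\omega^3&\frac1{20}\diag(-2,-2,-2,3,3)&-1&2\\
4\times\overline{10}&\Z_3&\omega^2&\frac1{15}\diag(-1,-1,-1,-1,4)&e^{2\pi i/3}&3
\end{array}
\end{equation}
The last column reproduces the charge ratios of~\cite{Georgi}. The low energy theories, regarded there as trivial, contain a discrete gauge field. By Theorem~\ref{index}, this happens whenever the smallest charges differ.

In these models we can dispense with both the frozen limit and the assumption of confinement. Take the Wilson weight $e^{-\beta E}$, with
\begin{equation}
E=\sum_p\|1-U_p\|^2+\sum_{\langle xy\rangle}|\xi_x-U_{xy}\xi_y|^2+\sum_xW(\xi_x).
\label{wilson}
\end{equation}
The first norm is the Hilbert--Schmidt norm in a faithful representation, and $W\ge0$ is an invariant polynomial that vanishes exactly on $\M$. Then $\beta=0$ is the strong coupling point, and large $\beta$ is the weakly coupled Higgs regime at fixed masses.

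On an $L^3\times N_t$ torus, introduce an imaginary chemical potential by replacing $U_{xy}\xi_y$ with $U_{xy}e^{i\theta Q}\xi_y$ on the time links of one layer, which we call the seam. For small $\beta$, Dobrushin's uniqueness theorem~\cite{Georgii} gives a single Gibbs state as $L\to\infty$, for all $N_t$ and $\theta$.

\begin{theorem}\label{electric}
Suppose that $\chi(\gamma)\ne1$ for some one-dimensional character $\chi$ of $\Gamma$. (For Abelian $\Gamma$ this is equivalent to $n>1$.) There is a $\beta_0$, independent of $N_t$, such that for all $\beta\ge\beta_0$:
\begin{itemize}
\item[(a)] the theory (\ref{wilson}) is not featureless, so it is not complementary along any path that conserves $Q$;
\item[(b)] for every even $N_t\ge4$ there is a $\theta$ at which the theory on $\Z^3\times\Z_{N_t}$ has at least two Gibbs states.
\end{itemize}
\end{theorem}

Part (b) is a transition of the Roberge--Weiss type~\cite{RW}. That transition normally occurs only at high temperature. Here it persists however low the temperature $1/N_t$ is, which gives the stability condition a thermodynamic meaning.

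\begin{proof}
Share each term of $E$ equally among the unit hypercubes that contain it, so that $E=\sum_\Box E_\Box$. Call a hypercube \emph{good} if $E_\Box\le\delta$ and \emph{bad} otherwise, where $\delta$ is a small constant. Appendix~\ref{app:rare} shows that bad hypercubes are rare at large $\beta$, uniformly in $L$, $N_t$ and $\theta$.

Choose $g_x$ so that $g_x\xi_0$ is a point of $\M$ nearest to $\xi_x$. By compactness, on a link of a good hypercube $g_x^{-1}U_{xy}g_y$ is close to $H$. On the seam the same is true of $g_x^{-1}U_{xy}g_ye^{-i\theta T}$. Let $h_{xy}$ be the nearest element of $H$, and set $c_{xy}=\chi(h_{xy})$. On all other links set $c_{xy}=1$.

Since $T$ commutes with $H$, the plaquettes of $h$ in a good hypercube are close to $1$, and hence lie in $H_0$. So $c$ is closed on good hypercubes. Appendix~\ref{app:read} then defines a holonomy $\Phi_\theta$ around the time circle, corrected for the defects. It takes values in the finite group $\chi(\Gamma)$, and is defined whenever there is no cluster of $L/10$ or more bad hypercubes.

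On a finite torus, the probability of each value of $\Phi_\theta$ is continuous in $\theta$. Indeed, $\Phi_\theta$ is locally constant in $\theta$ unless some $E_\Box$ equals $\delta$. That event has measure zero, because $E_\Box$ is a nonconstant real analytic function.

The substitution $U'=Uz$ on the seam maps the measure at $\theta+2\pi$ to the measure at $\theta$. It also gives
\begin{equation}
g_x^{-1}Ug_y\,e^{-i(\theta+2\pi)T}=g_x^{-1}U'g_y\,e^{-i\theta T}\,h_*^{-1}.
\end{equation}
Thus $\Phi_{\theta+2\pi}$ has the distribution of $\chi(\gamma)^{-1}\Phi_\theta$.

Suppose that for every $\theta\in[0,2\pi]$ some value had probability greater than $1/2$. That value would be unique, and by continuity it would not depend on $\theta$. This is impossible because $\chi(\gamma)\ne1$. So on each torus there is a $\theta$ at which no value has probability greater than $1/2$. Both claims now follow from Lemma~\ref{order} of appendix~\ref{app:read}.
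\end{proof}

\section{SU(6) with a scalar 21 and two scalar 6s}\label{sec:su6}

Our last example shows that monopoles alone can obstruct complementarity for the Wilson action. Take an $SU(6)$ theory with a symmetric tensor $\xi$ and two fundamentals $\phi_1,\phi_2$. The VEV is $\xi=v\mathbf 1$, $\phi=0$, and the potential removes the continuous phase symmetry of $\xi$. Then $H=SO(6)$ is connected, and $F=U(2)$ acts on the $\phi$'s.

The conserved charge is $Q=1/2$ on the $\phi$'s. Here $T=0$ and $h_*=z=-\mathbf 1$, which lies in $SO(6)$. Thus $n=1$, and the smallest charge in both phases is that of two $\phi$'s. The model has fundamental matter, has a connected unbroken group, and passes the test of~\cite{Georgi}.

Now consider the flavor matrices $f_1=\sigma_1$ and $f_2=\sigma_3$. They fix the VEV, and $(f_1f_2)^2$ acts on all the scalars as $z$. The preimages of $z$ in $\tH=SU(4)$ are $\pm i\mathbf 1$, and neither squares to $1$. The following theorem therefore applies.\footnote{The same nonsplit extension of $\Z_2$ by $\Z_2$ underlies the mixed anomaly between the electric and magnetic symmetries of pure $SU(4)/\Z_2$ gauge theory. See~\cite{GKSW} for these symmetries. Neither is exact in the present model.}

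\begin{theorem}\label{magnetic}
Let $H$ be connected. Suppose that $f_1,f_2\in F$ fix $\xi_0$, that $f_1^2=f_2^2=1$, and that $(f_1f_2)^2$ acts on $V$ as a central element $z\in G$ of order two. If no preimage of $z$ in $\tH$ squares to $1$, then for all large $\beta$ the theory (\ref{wilson}) is not featureless. It is not complementary along any path that preserves $f_1$ and $f_2$.
\end{theorem}

\begin{proof}
For $j=1,2$, insert $f_j$ in the hopping terms from $x_j=0$ to $x_j=1$. Multiply by $z$ the $12$-plaquettes where these two seams cross. This is a twist. Inside a box, flavor rotations of the scalars in the four quadrants remove the $f_j$ and leave their commutator on half of one seam. Multiplying those links by $z$ removes both the commutator and the factor on the plaquettes.

Assume that the theory is featureless, and define good hypercubes using the twisted action. The event that a given hypercube belongs to a connected set of $\lceil L/10\rceil$ bad ones is supported in a box of side less than $L/2$. Its probability is exponentially small without the twist, by appendix~\ref{app:rare}, and hence also with the twist, by (\ref{blind}). So with probability tending to $1$, all clusters have fewer than $L/10$ hypercubes.

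The $f_j$ fix $\M$ pointwise. On every link of a good hypercube we can therefore take $h_{xy}$ to be the element of $H$ nearest to $g_x^{-1}U_{xy}g_y$. Lift these elements arbitrarily to $\tH$. The lifted product around a plaquette of a good hypercube is close to a unique central element $c_p$ of $\tH$. We have $\psi(c_p)=z$ at the crossing of the seams and $\psi(c_p)=1$ elsewhere. On the remaining plaquettes choose any $c_p$ that obeys the same rule.

The cube identity used in section~\ref{sec:six} shows that $c$ is closed on good hypercubes. A change of lifts changes it there by a coboundary. Appendix~\ref{app:read} therefore defines a corrected flux $\Phi$ through the $12$-plane. It does not depend on our choices, and $\psi(\Phi)=z$.

The reflection $x_1\to1-x_1$ preserves the twisted measure, because $f_1$ and $z$ are their own inverses. It reverses the orientation of the plane, so it sends $\Phi$ to $\Phi^{-1}$. By hypothesis $\Phi^{-1}\ne\Phi$. No value of $\Phi$ can then have probability greater than $1/2$, and Lemma~\ref{order} contradicts (\ref{cluster}).
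\end{proof}

\section{Conclusion}

A stability condition can decide complementarity in both directions, provided that it includes strings and monopoles. A mismatch of $U(1)$ charges detects one particular string, the element $\gamma$ of $\pi_1(G/H)$. It misses all the other strings and all the monopoles. When both kinds of defect are absent, an explicit symmetric path joins the two phases.

The theorems differ in scope. Theorem~\ref{main} covers every breaking pattern without light particles, but it freezes the massive fields, and the weight for which we have verified confinement is specially constructed. Theorems~\ref{electric} and~\ref{magnetic} concern the Wilson action with finite masses, but they give only obstructions. We expect (\ref{criterion}) to be the right criterion for the Wilson action in general, and we have not proved that. For non-Abelian $H_0$, sufficiency would include a proof of a mass gap at weak coupling. Fermions and vacuum angles bring in further invariants~\cite{AST,DH} and are not covered.

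\appendix

\section{Potentials and VEVs}\label{app:pot}

We need an invariant polynomial $W\ge0$ whose zeros are exactly $\M$. One always exists. The ring of real $G$ invariant polynomials has finitely many generators $I_j$, and they separate orbits. Take $\sum_j(I_j(\xi)-I_j(\xi_0))^2$ and average it over $F$, which preserves $\M$. This covers the models with three $10$s and with four $\overline{10}$s. For the others there are simple formulas.

For the $10$ of $SU(5)$ set $r=2$, and for the $15$ set $r=1$. Take
\begin{equation}
W=(\tr\xi\xi^\dagger-rv^2)^2+\left[(\tr\xi\xi^\dagger)^2-r\tr(\xi\xi^\dagger\xi\xi^\dagger)\right].
\end{equation}
For antisymmetric $\xi$ the nonzero eigenvalues of $\xi\xi^\dagger$ come in pairs. In both cases the square bracket is therefore nonnegative, and it vanishes exactly when $\xi$ has rank at most $r$. A unitary transformation brings any zero of $W$ to the stated VEV, and a phase on a null direction sets the determinant of the transformation to $1$.

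For $SU(N+3)$ with three fundamentals take $W=\|\xi^\dagger\xi-v^2\mathbf 1\|^2$. Its zeros are the orthogonal frames of three vectors of length $v$, which form one orbit for $N\ge1$.

For the $SU(3)$ and $SU(6)$ models take, respectively,
\begin{align}
W&=\|\xi\xi^\dagger-v^2\mathbf 1\|^2+\|{\rm cof}\,\xi-v\,\xi^*\|^2,\\
W&=\|\xi\xi^\dagger-v^2\mathbf 1\|^2+|\det\xi-v^6|^2+|\phi_1|^2+|\phi_2|^2 .
\end{align}
The cofactor matrix ${\rm cof}\,\xi$ transforms like $\xi^*$ under $SU(3)$. The first potential is renormalizable. The second is not, which causes no difficulty on the lattice. In both, a zero has $\xi=vu$ with $u$ symmetric, unitary and of unit determinant. Such a matrix can be written as $gg^T$ with $g$ unitary and $\det g=\pm1$. Changing the sign of one column if necessary makes $\det g=1$. So the zeros form one orbit, with stabilizer $SO(3)$ or $SO(6)$.

\section{A smooth confining action}\label{app:action}

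Divide the lattice into blocks of side $M$, and call their $k$-dimensional faces $k$-blocks. We will choose the links on the $1$-blocks at random, and then fill in the $2$-, $3$- and $4$-blocks smoothly. Interpolation cell by cell goes back to L\"uscher's definition of topological charge~\cite{Luscher}. Here we use it to build a measure. Distances in $\tH$ are taken in the Killing metric, which is automorphism invariant.

\begin{lemma}\label{fill}
Let $k=2,3,4$. For every $b\ge0$ there is a $b'>b$ with the following property for all large $M$. Any $\tH$ field on the boundary of a $k$-block whose plaquettes are within $b/M^2$ of $1$ extends to the block with all plaquettes within $b'/M^2$ of $1$.
\end{lemma}

\begin{proof}
Implied constants depend only on $b$ and $\tH$. Split the boundary into the bottom face $D$ and the union $D'$ of the other faces. On $D$ choose an axial gauge. On $D'$ choose an axial gauge on the top face and set all vertical links to $1$. In either gauge each link is a product of $O(M)$ conjugated plaquettes, and so lies within $O(1/M)$ of $1$. The two gauges therefore differ on $\partial D$ by a transformation $\tau$ that changes by $O(1/M)$ between neighboring sites.

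Rescale $D$ to unit size. Interpolate $\tau$ multilinearly in a faithful matrix representation, and project back to the group. For large $M$ this gives a map from $\partial D\cong S^{k-2}$ to $\tH$ whose Lipschitz constant is bounded independently of $M$. It has a Lipschitz extension to $D$, because
\begin{equation}
\pi_0(\tH)=\pi_1(\tH)=\pi_2(\tH)=0 .
\end{equation}
The Lipschitz constant of the extension can be chosen uniformly. By the Arzel\`a--Ascoli theorem, each boundary map is uniformly close to one of finitely many fixed Lipschitz maps. We join it to that map along short geodesics in a collar of $\partial D$, and use a fixed extension inside.

Apply the extension as a gauge transformation on $D$. We now have one gauge on the whole boundary in which $u_\ell=e^{X_\ell}$ with $X=O(1/M)$. Expanding the plaquette products shows that the lattice curl $dX$ is $O(1/M^2)$ on the boundary.

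Define an operator $I_\mu$ on link fields as follows. On links not parallel to $\mu$, it interpolates linearly between the faces $x_\mu=0$ and $x_\mu=M$. On links parallel to $\mu$ it gives zero. These operators commute. Set
\begin{equation}
X'=\Bigl[1-\prod_{\mu=1}^k(1-I_\mu)\Bigr]X .
\end{equation}
Each term contains at least one $I_\mu$, and so uses only boundary values. The factor $1-I_\mu$ gives zero on the faces $x_\mu=0,M$, so $X'=X$ on the boundary.

Consider the curl of a term $\prod_{\mu\in S}I_\mu X$ on a plaquette. If neither direction of the plaquette lies in $S$, the curl is an average of boundary values of $dX$. If one does, it is at most $2\sup|X|/M$. If both do, it vanishes. Hence $X'=O(1/M)$ and $dX'=O(1/M^2)$, and the plaquettes of $e^{X'}$ are within $O(1/M^2)$ of $1$. Undoing the gauge transformation on the boundary completes the proof.
\end{proof}

Set $b_1=0$, and let $b_k$ be twice the constant $b'$ that the lemma gives for $b=b_{k-1}$. For each $k$-block $\sigma$ with $k\ge2$, define a probability density $\rho_\sigma$ for its interior links, given its boundary links. If the boundary plaquettes are within $b_{k-1}/M^2$ of $1$, let $\rho_\sigma$ be uniform on the fillings whose plaquettes are within $b_k/M^2$ of $1$. Otherwise let $\rho_\sigma=1$. By the lemma and the factor of two, the volume of this set of fillings is bounded below, so $\rho_\sigma$ is bounded. It is invariant under gauge transformations and automorphisms. Our family of weights is
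\begin{equation}
w_s=\prod_\sigma\,(1-s+s\rho_\sigma),\qquad 0\le s\le1 .
\end{equation}

At $s=0$ the weight is constant. At $s=1$, induction on $k$ shows that all plaquettes are within $b_4/M^2$ of $1$. So $w_1$ is smooth once $b_4/M^2<\epsilon$.

Now integrate over the interiors of the $4$-blocks, then the $3$-blocks, then the $2$-blocks. At each step the interior links appear in only one remaining factor, and its integral is $1$. This holds with any twist, because each block lies in a box and the identifications preserve Haar measure. Thus
\begin{equation}
Z=1\quad\text{for every $s$ and every twist},
\end{equation}
which gives (C2).

The same integration shows that the distribution of the links in any union of closed blocks is the product of the factors belonging to that union. Observables in disjoint unions of closed blocks are therefore independent, and expectation values in a box do not depend on the twist. This gives (\ref{cluster}) and (\ref{blind}) uniformly in $s$, and hence (C1). In fact, local expectation values are polynomials in $s$. This completes the proof of Theorem~\ref{main}.

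\section{Defects at weak coupling}

\subsection{Defects are rare}\label{app:rare}

\begin{lemma}\label{rare}
Given $\delta,\eta>0$, there is a $\beta_0$ such that the following holds for all $\beta\ge\beta_0$, all even $L,N_t\ge4$ and all $\theta$. In the theory (\ref{wilson}), any $s$ given hypercubes are all bad with probability at most $\eta^s$.
\end{lemma}

\begin{proof}
Normalize the link and site measures to total mass $1$, and write $Z_\theta$ for the partition function. Restrict every variable to a small neighborhood of $U=1$, $\xi=\xi_0$, on which $E_\Box\le\delta/2$. This gives
\begin{equation}
Z_0\ge\left(\alpha e^{-\beta\delta/2}\right)^{N_tL^3}
\label{lower}
\end{equation}
with $\alpha=\alpha(\delta)>0$.

Let $\mathcal T$ be the transfer operator across one untwisted layer of hypercubes. Its kernel is real and symmetric. Since $N_t$ is even, its Schatten norm is $\|\mathcal T\|_{N_t}=Z_0^{1/N_t}$. Let $\mathcal T_{\rm bad}$ be the same operator with every hypercube of the layer required to be bad. Its kernel is at most $e^{-\beta\delta L^3}$, so
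\begin{equation}
\|\mathcal T_{\rm bad}\|_{N_t}\le\|\mathcal T_{\rm bad}\|_2\le e^{-\beta\delta L^3}.
\end{equation}
The twist inserts a unitary operator in the trace. By H\"older's inequality for traces and (\ref{lower}), the configurations in which $j$ given layers are entirely bad contribute at most $Z_0(e^{-\beta\delta/2}/\alpha)^{jL^3}$ to $Z_\theta$.

For every $\theta$, the measure is reflection positive under spatial reflections through planes of sites. This is because the two halves are independent mirror images once the variables in the planes are fixed. We can therefore use the chessboard estimate~\cite{FILS}, with cells that are columns of hypercubes running around the time circle. For reflection symmetric events in distinct columns, it bounds the joint probability by a product with one factor for each event. That factor is the $L^3$-th root of the probability that the event occurs in every column. If our $s$ hypercubes occupy $r\le s$ columns, we obtain
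\begin{equation}
\Pr(\text{all $s$ are bad})\le\left(e^{-\beta\delta/2}/\alpha\right)^{s}\,(Z_0/Z_\theta)^{r/L^3}.
\label{chess}
\end{equation}
This proves the lemma at $\theta=0$, for every $\delta$.

For other $\theta$, which we may take in $[0,2\pi]$, we need a lower bound on $Z_\theta$. If $\xi$ is near $\M$ and its nearest point is $g\xi_0$, put $\Lambda(\xi)=ge^{i\theta T}g^{-1}$. This is well defined because $T$ commutes with $H$. For other $\xi$ put $\Lambda(\xi)=1$. On the seam, substitute $U_{xy}\to U_{xy}\Lambda(\xi_y)$, which preserves Haar measure. Let $E'_\Box$ be the twisted action of a seam hypercube after this substitution, and let $E_\Box$ now denote the untwisted action.

If $E_\Box=0$ then $E'_\Box=0$. For the hopping terms this follows from $\Lambda(\xi)e^{i\theta Q}\xi=\xi$ on $\M$. For the plaquettes it follows from $U\Lambda(\xi)U^{-1}=\Lambda(U\xi)$. By compactness there is a $\delta'>0$, independent of $\theta$, such that $E_\Box\le\delta'$ implies $E'_\Box\le\delta/8$. In all cases $E'_\Box$ is at most a constant $E_{\max}$. Jensen's inequality in the untwisted measure now gives
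\begin{equation}
\log\frac{Z_\theta}{Z_0}\ge-\beta L^3\left(\frac\delta8+E_{\max}\Pr\nolimits_{\theta=0}(E_\Box>\delta')\right)\ge-\frac{\beta\delta L^3}4
\end{equation}
for large $\beta$. The last step uses the case $\theta=0$ with $\delta'$ in place of $\delta$. The right side of (\ref{chess}) is then at most $(e^{-\beta\delta/4}/\alpha)^s$.
\end{proof}

Group the bad hypercubes into \emph{clusters}, joining any two that touch. A hypercube touches $80$ others, so it lies in at most $(80e)^s$ connected sets of size $s$. We fix $\eta=1/(80e^2)$. Then
\begin{equation}
\Pr(\text{a given hypercube lies in a cluster of size at least }s)\le e^{-s}.
\label{tail}
\end{equation}

\subsection{Holonomy and flux in the presence of defects}\label{app:read}

Let $c$ be a $k$-cochain with values in a finite Abelian group, which we write additively here. Suppose that $c$ is built locally from the fields and is closed on good hypercubes. For $k=1$ let $\Sigma$ be a line around the time circle. For $k=2$ take $N_t=L$ and let $\Sigma$ be a $12$-plane. Let $\Omega$ be the event that all clusters have fewer than $L/10$ hypercubes.

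The coboundary $dc$ is supported on cells that lie in no good hypercube. It splits into pieces $m_X$, one for each cluster $X$. Each piece is closed, because cells carrying different pieces cannot be faces of a common hypercube.

On $\Omega$, let $D_X$ be the smallest box containing $X$. When $k=1$, extend this box around the whole time circle. Then $m_X$ is a cocycle of $D_X$ relative to its boundary. In both cases the relative cohomology vanishes in degrees $k$ and $k+1$. So $m_X=d\lambda_X$ for a relative cochain $\lambda_X$, which is unique up to a relative coboundary. We extend $\lambda_X$ by zero and define
\begin{equation}
\Phi=c(\Sigma)-\sum_X\lambda_X(\Sigma).
\label{phi}
\end{equation}

This is a period of a closed cochain, so it does not depend on the position of $\Sigma$ or on the choice of the $\lambda_X$. It is additive in $c$, and it is the usual period if $c$ is closed. It is compatible with homomorphisms of the coefficient group and with lattice reflections. Changing $c$ on cells that lie in no good hypercube does not affect it, since the change can be absorbed into the $\lambda_X$.

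Let $\Phi_R(\Sigma)$ be (\ref{phi}) with the sum restricted to clusters of fewer than $R\le L/10$ hypercubes. A cluster of size $s$ contributes only if its box meets $\Sigma$, in which case it lies within distance $s$ of $\Sigma$. So $\Phi_R(\Sigma)$ depends only on the fields within distance $R+2$ of $\Sigma$.

\begin{lemma}\label{order}
Consider a sequence of twisted tori with $L\to\infty$, on which $\Pr(\Omega)\to1$ and no value of $\Phi$ has probability greater than $1/2$.
\begin{itemize}
\item[(a)] If $N_t=L$, then (\ref{cluster}) fails.
\item[(b)] In the setting of Theorem~\ref{electric} with $N_t$ fixed, there is a $\theta$ with more than one Gibbs state.
\end{itemize}
\end{lemma}

In the setting of Theorem~\ref{electric}, the hypothesis on $\Omega$ follows from (\ref{tail}), which gives $1-\Pr(\Omega)\le N_tL^3e^{-L/10}$.

\begin{proof}
For (a), take $R=L/10$ and two parallel copies of $\Sigma$ a distance $L/2$ apart. The two readings $\Phi_R$ both equal $\Phi$ on $\Omega$, so they agree with probability tending to $1$. Their supports are at least $L/4$ apart for large $L$. If (\ref{cluster}) held, the readings would be asymptotically independent, and would agree with probability at most $1/2+o(1)$.

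For (b), the bound (\ref{tail}) shows that $\Phi_R(\Sigma)$ differs from $\Phi$ on $\Omega$ with probability at most
\begin{equation}
\sum_{s\ge R}N_t(2s+2)^3e^{-s}.
\end{equation}
Fix $R$ so that this is less than $0.01$. For large $L$, the readings on any two lines agree with probability at least $0.96$, and no value of a reading has probability above $0.52$.

Pass to a subsequence on which the angles converge to some $\theta$ and the measures converge to a Gibbs state at that $\theta$. The two inequalities survive in the limit. Indeed, the marginal densities on a fixed finite region are bounded and equicontinuous, and the readings are almost everywhere locally constant in the angle.

A unique Gibbs state is extremal, and in an extremal state distant local observables become independent~\cite{Georgii}. The probability of agreement would then be at most $0.52+o(1)$ at large separation. So the Gibbs state is not unique.\footnote{The strategy of combining chessboard estimates with a continuity argument to prove coexistence is due to Koteck\'y and Shlosman~\cite{KS}.}
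\end{proof}

\begin{thebibliography}{99}

\bibitem{OS} K.~Osterwalder and E.~Seiler, ``Gauge field theories on a lattice,'' Ann.\ Phys.\ {\bf 110} (1978) 440.

\bibitem{FS} E.~Fradkin and S.~H.~Shenker, ``Phase diagrams of lattice gauge theories with Higgs fields,'' Phys.\ Rev.\ D {\bf 19} (1979) 3682.

\bibitem{BR} T.~Banks and E.~Rabinovici, ``Finite temperature behavior of the lattice Abelian Higgs model,'' Nucl.\ Phys.\ B {\bf 160} (1979) 349.

\bibitem{Georgi} H.~Georgi, ``Complementarity and stability conditions,'' arXiv:1607.00369.

\bibitem{PK} J.~Preskill and L.~M.~Krauss, ``Local discrete symmetry and quantum mechanical hair,'' Nucl.\ Phys.\ B {\bf 341} (1990) 50.

\bibitem{SET} A.~Mesaros and Y.~Ran, ``A classification of symmetry enriched topological phases with exactly solvable models,'' arXiv:1212.0835; M.~Barkeshli, P.~Bonderson, M.~Cheng and Z.~Wang, ``Symmetry fractionalization, defects, and gauging of topological phases,'' arXiv:1410.4540.

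\bibitem{AST} O.~Aharony, N.~Seiberg and Y.~Tachikawa, ``Reading between the lines of four-dimensional gauge theories,'' arXiv:1305.0318; Y.~Tachikawa, ``Magnetic discrete gauge field in the confining vacua and the supersymmetric index,'' arXiv:1412.2830.

\bibitem{dFJ} P.~de~Forcrand and O.~Jahn, ``Comparison of $SO(3)$ and $SU(2)$ lattice gauge theory,'' arXiv:hep-lat/0211004.

\bibitem{TY} Y.~Tachikawa and K.~Yonekura, ``Gauge interactions and topological phases of matter,'' arXiv:1604.06184, section 2.1.

\bibitem{Verresen} R.~Verresen, U.~Borla, A.~Vishwanath, S.~Moroz and R.~Thorngren, ``Higgs condensates are symmetry-protected topological phases: I,'' arXiv:2211.01376; R.~Thorngren, T.~Rakovszky, R.~Verresen and A.~Vishwanath, part II, arXiv:2303.08136.

\bibitem{DH} T.~T.~Dumitrescu and P.-S.~Hsin, ``Higgs-confinement transitions in QCD from symmetry protected topological phases,'' arXiv:2312.16898.

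\bibitem{Cherman} A.~Cherman, T.~Jacobson, S.~Sen and L.~G.~Yaffe, ``Higgs-confinement phase transitions with fundamental representation matter,'' arXiv:2007.08539.

\bibitem{Forsstrom} M.~P.~Forsstr\"om, ``Phase transitions in the charged compact abelian lattice Higgs model,'' arXiv:2602.21679.

\bibitem{tHooft} G.~'t~Hooft, ``A property of electric and magnetic flux in nonabelian gauge theories,'' Nucl.\ Phys.\ B {\bf 153} (1979) 141.

\bibitem{Georgii} H.-O.~Georgii, {\it Gibbs Measures and Phase Transitions} (de Gruyter, 1988), chapters 7 and 8.

\bibitem{RW} A.~Roberge and N.~Weiss, ``Gauge theories with imaginary chemical potential and the phases of QCD,'' Nucl.\ Phys.\ B {\bf 275} (1986) 734.

\bibitem{GKSW} D.~Gaiotto, A.~Kapustin, N.~Seiberg and B.~Willett, ``Generalized global symmetries,'' arXiv:1412.5148.

\bibitem{Luscher} M.~L\"uscher, ``Topology of lattice gauge fields,'' Commun.\ Math.\ Phys.\ {\bf 85} (1982) 39.

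\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, ``Phase transitions and reflection positivity. I,'' Commun.\ Math.\ Phys.\ {\bf 62} (1978) 1.

\bibitem{KS} R.~Koteck\'y and S.~B.~Shlosman, ``First-order phase transitions in large entropy lattice models,'' Commun.\ Math.\ Phys.\ {\bf 83} (1982) 493.

\end{thebibliography}

\end{document}
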